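\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\def\proof{\noindent{\bf Proof: }}
\def\qed{\hskip 20pt{\vrule height7pt width6pt depth0pt}\par\vskip 10pt}
\def\Bh{{\mathrm{Bh}}}
\def\ex{{\mathrm{ex}}}
\def\1{{\bf 1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\trf}[1]{Theorem~\ref{#1}}
\newcommand{\lrf}[1]{Lemma~\ref{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\title{Products of identity matrices as forbidden Berge hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Bh(m,F)$ be the largest number of distinct columns in an $m$-rowed (0,1)-matrix with no Berge hypergraph $F$. The product $I_a\times I_b\times I_t$ is the incidence matrix of a complete 3-partite 3-graph. For each $s\ge2$ and all sufficiently large $t$ we prove
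$$\Bh(m,I_2\times I_s\times I_t)=\Theta\bigl(m^{\frac s2+\frac94-\frac1{4s}}\bigr).$$
We also find the order of the number of cliques of each size up to $s+3$, and extend both results to every uniformity by adding rows of 1's. For example, for large $t$ the maximum number of tetrahedra in a 3-graph with no $K_{2,2,t}$ is $\Theta(m^{25/8})$. These are hypergraph versions of a theorem of Alon and Shikhelman. A separate explicit construction shows that $\Bh(m,I_2\times I_2\times I_2)$ is $\Omega(m^3)$. This disproves a prediction of Anstee and Salazar, which would have given $O(m^{11/4})$.
\end{abstract}

\section{Introduction}

We study how large a set system can be if it does not cover a given complete multipartite hypergraph. A (0,1)-matrix is \emph{simple} if its columns are distinct. We identify a simple matrix with the hypergraph whose vertices are the rows and whose edges are the columns. A matrix $A$ has $F$ as a \emph{Berge hypergraph} if, after permuting rows and columns, some submatrix of $A$ is entrywise at least $F$. The notion is due to Gerbner and Palmer \cite{GP}. Following Anstee and Salazar \cite{AnS}, let $\Bh(m,F)$ be the largest number of columns in an $m$-rowed simple matrix with no Berge hypergraph $F$.

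The columns of the product $A\times B$ are all the vectors formed by a column of $A$ above a column of $B$. Write $I_t$ for the $t\times t$ identity matrix and $\1_j$ for a column of $j$ 1's. Then $I_s\times I_t$ is the graph $K_{s,t}$, and $\1_j\times I_a\times I_b\times I_t$ is the complete $(j+3)$-partite $(j+3)$-graph with $j$ parts of size 1 and parts of sizes $a,b,t$. We allow $j=0$.

A \emph{clique} of a $d$-graph is a set of at least $d$ vertices all of whose $d$-subsets are edges. In a graph we also count single vertices as cliques. Let $\ex(m,K_k^d,F)$ be the maximum number of cliques of size $k$ in a $d$-graph on $m$ vertices with no copy of $F$. Throughout we use the function
$$\gamma_s(r)=r-\frac{r(r-1)}{2s},\qquad\hbox{for which}\qquad \gamma_s(s)=\gamma_s(s+1)=\frac{s+1}2 .$$

Products of two identity matrices are understood when one factor is large. The upper bounds of Alon and Shikhelman \cite{AlSh}, together with their constructions and those of Ma, Yuan and Zhang \cite{MYZ}, give $\ex(m,K_r^2,I_s\times I_t)=\Theta(m^{\gamma_s(r)})$ for $2\le r\le s+1$ and large $t$. It follows that $\Bh(m,I_s\times I_t)$ is $\Theta(m^{(s+1)/2})$.

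Less is known for three factors. Mubayi's construction \cite{Mub} gives the order $m^{5/2}$ for $I_1\times I_2\times I_2$, and Liu \cite{Liu} has studied such suspensions further. For the octahedron $I_2\times I_2\times I_2$, Anstee and Salazar \cite[Section 7]{AnS} predicted that $\Bh$ has the same order as the largest number of edges in a 3-partite 3-graph with no octahedron. That number is $O(m^{11/4})$ by Erd\H{o}s \cite{E64}, and Menezes \cite{Men} has recently shown this bound to be sharp. For large $t$, Ma, Yuan and Zhang \cite{MYZ} proved
\begin{equation}\label{myz}
\ex(m,K_k^3,I_a\times I_b\times I_t)=\Omega\bigl(m^{k-\binom k3/(ab)}\bigr),
\end{equation}
which is the number of cliques in a random 3-graph of the extremal density.

Our main result is \trf{main}. For $s\ge2$ and large $t$ it gives
$$\Bh(m,\1_j\times I_2\times I_s\times I_t)=\Theta\bigl(m^{j+\frac s2+\frac94-\frac1{4s}}\bigr),$$
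together with the order of the number of cliques of each size up to $j+s+3$. For $I_2\times I_2\times I_t$ the exponent is $25/8$, where \rf{myz} gives 3. The upper bounds are short, and the work lies in the construction (\trf{lower}), which applies to every $\1_j\times I_a\times I_b\times I_t$ with $t$ large. \trf{octa} treats the octahedron by a different, explicit construction. It shows that $\Bh(m,I_2\times I_2\times I_2)$ is $\Omega(m^3)$, so the prediction of \cite{AnS} is false. The exact order for the octahedron itself remains open.

We begin by translating the problem into clique counting. By shifting \cite[Section 1]{AnS}, the maximum $\Bh(m,F)$ is attained by a \emph{downset}, a family closed under taking subsets. Our problem is therefore a simplicial Tur\'an problem in the sense of Conlon, Piga and Sch\"ulke \cite{CPS}. The link with clique counts appears there and in \cite{AGLP}.

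\begin{lemma}\label{translate}
Let $F$ be a $d$-graph. Then $\Bh(m,F)$ equals $\sum_{i<d}\binom mi$ plus the maximum number of cliques of size at least $d$ in a $d$-graph on $m$ vertices with no copy of $F$.
\end{lemma}

\proof If a downset has no Berge hypergraph $F$, then its $d$-sets form a $d$-graph with no copy of $F$, and its members of size at least $d$ are cliques. Conversely, take all cliques of a $d$-graph $H$ and all sets of size less than $d$. Any $d$-set covered by one of these sets is an edge of $H$. So a Berge hypergraph $F$ in this family yields a copy of $F$ in $H$.\qed

\section{General results}

Here we collect the tools for the later sections. Implied constants may depend on the forbidden hypergraph and the clique size, but not on the number of vertices or on the field size $q$. The first lemma is the bound of Alon and Shikhelman, with a short proof for completeness.

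\begin{lemma}\cite{AlSh}\label{graphs}
Let $G$ be a graph on $n$ vertices with no $K_{s,t}$. For $1\le r\le s+1$ it has $O(n^{\gamma_s(r)})$ cliques of size $r$. It has $O(n^{(s+1)/2})$ cliques in all.
\end{lemma}

\proof The case $r=1$ is trivial. Let $2\le r\le s$ and put $\gamma=\gamma_{s-1}(r-1)\le s$. No neighbourhood contains $K_{s-1,t}$, so by induction each vertex $v$ is in $O(\deg(v)^\gamma)$ cliques of size $r$. From $\sum_v\binom{\deg(v)}s\le(t-1)\binom ns$ we get $\sum_v\deg(v)^s=O(n^s)$. H\"older's inequality gives $\sum_v\deg(v)^\gamma=O(n^{1-\gamma/s+\gamma})$, and this exponent is $\gamma_s(r)$. Finally, an $s$-clique has fewer than $t$ common neighbours and so lies in at most $2^{t-1}$ cliques. This proves the remaining statements.\qed

We use two facts from the random algebraic method of Bukh \cite{Bukh} and Bukh and Conlon \cite{BC}. The second rests on the Lang--Weil bound.

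\begin{lemma}\cite{Bukh,BC}\label{points}
For each $\Delta$ there is a constant $C$ with the following properties. Let $Z$ be the zero set over $\overline{\F}_q$ of at most $\Delta$ polynomials, of degree at most $\Delta$, in at most $\Delta$ variables. Let $Z(\F_q)$ be the set of its points with coordinates in $\F_q$.\\
(i) We have $|Z(\F_q)|\le Cq^{\dim Z}$.\\
(ii) If the polynomials have coefficients in $\F_q$, then either $|Z(\F_q)|\le C$ or $|Z(\F_q)|\ge q/2$.
\end{lemma}

A \emph{random polynomial of degree $D$} is one chosen uniformly from the polynomials over $\F_q$ of total degree at most $D$ in the given variables.

\begin{lemma}\label{interp}
The values of a random polynomial of degree $D$ at any $D+1$ or fewer distinct points over $\F_q$ are independent and uniform.
\end{lemma}

\proof For each of the points, some product of at most $D$ affine functions is nonzero there and zero at the others. So evaluation is a surjective linear map.\qed

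We also need divided differences. Suppose each vertex $v$ has a \emph{label} $z_v$ in the prime field $\F_p$. A set of vertices is \emph{rainbow} if its labels are distinct. For a rainbow set $e$ and elements $c_v$ $(v\in e)$ of a vector space over $\F_p$, put
$$\pi_e(v)=\prod_{v'\in e\setminus\{v\}}(z_v-z_{v'}),\qquad c[e]=\sum_{v\in e}\frac{c_v}{\pi_e(v)}.$$
By Lagrange interpolation, $c[e]$ is the coefficient of $T^{|e|-1}$ in the polynomial of degree less than $|e|$ that takes the value $c_v$ at each $z_v$. Polynomials here have vector coefficients. If $x,y\notin S$ are distinct and $S\cup\{x,y\}$ is rainbow, then we have the usual recurrence
\begin{equation}\label{recur}
c[S\cup\{x,y\}]=\frac{c[S\cup\{x\}]-c[S\cup\{y\}]}{z_x-z_y}.
\end{equation}

\begin{defn}
Let $e$ be rainbow and let $g$ be an antisymmetric function on pairs from $e$, so that $g(v,v')=-g(v',v)$. Define
$$\partial_eg=\sum_{\{v,v'\}\subseteq e}\frac{(z_{v'}-z_v)\,g(v,v')}{\pi_e(v)\,\pi_e(v')}.$$
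\end{defn}

Each summand is symmetric in $v$ and $v'$, so the sum is well defined. When $|e|=3$, $\partial_eg$ is a nonzero multiple of the sum of $g$ around the triangle $e$. Functions of the form in the next lemma are familiar from Kalai's hyperconnectivity matroid \cite{Kal}.

\begin{lemma}\label{identity}
Let $e$ be a rainbow $d$-set. For $v\in e$ let $h_v$ be a polynomial of degree at most $d-2$, and let $c_v$ be its coefficient of $T^{d-2}$. If
\begin{equation}\label{flex}
g(v,v')=h_v(z_{v'})-h_{v'}(z_v)
\end{equation}
for all distinct $v,v'\in e$, then $\partial_eg=c[e]$.
\end{lemma}

\proof Collecting the terms that involve each $h_v$ gives
$$\partial_eg=\sum_{v\in e}\frac1{\pi_e(v)}\sum_{v'\in e}\frac{(z_{v'}-z_v)h_v(z_{v'})}{\pi_e(v')}.$$
The inner sum is the coefficient of $T^{d-1}$ in $(T-z_v)h_v(T)$, which is $c_v$.\qed

\section{$I_a\times I_b\times I_t$ Berge hypergraphs}

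This section gives the growth rates when $a\le2$ and $t$ is large.

\begin{thm}\label{main}
Let $j\ge0$, $a\in\{1,2\}$ and $b\ge2$. Put $d=j+3$ and $w=a+b-2$. There is a $t_0$ such that the following hold for $F=\1_j\times I_a\times I_b\times I_t$ whenever $t\ge t_0$.\\
(Cliques) For $1\le r\le w+1$ and $k=d-1+r$,
$$\ex(m,K_k^d,F)=\Theta\Bigl(m^{\,d-1+\left(1-\frac1{ab}\right)\gamma_w(r)}\Bigr).$$
(All Columns)
$$\Bh(m,F)=\Theta\Bigl(m^{\,d-1+\left(1-\frac1{ab}\right)\frac{a+b-1}2}\Bigr).$$
The upper bounds hold for every $t$.
\end{thm}

The last exponent is $j+\frac{b+3}2$ for $a=1$ and $j+\frac b2+\frac94-\frac1{4b}$ for $a=2$.

\vskip 10pt
\proof The lower bounds come from \trf{lower}. For the upper bounds, let $H$ be a $d$-graph on $m$ vertices with no copy of $F$. By \lrf{translate} it suffices to count the cliques of $H$.

Let $a=1$. The link graph of a $(d-2)$-set has no $K_{b,t}$. By \lrf{graphs}, $H$ has $O(m^{d-2+\gamma_b(r+1)})$ cliques of size $k$ and $O(m^{d-2+(b+1)/2})$ cliques in all. These are the stated bounds, since $\gamma_b(r+1)=1+(1-\frac1b)\gamma_{b-1}(r)$.

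Let $a=2$, so that $w=b$. For each $(d-1)$-set $S$ define a graph $G_S$. Its vertices are the $y$ for which $S\cup\{y\}$ is an edge of $H$, and we join $y$ to $y'$ if $S\cup\{y,y'\}$ is a clique. Let $n_S$ be the number of vertices of $G_S$. This graph has no $K_{b,t}$, for otherwise we could split $S$ into $j$ single vertices and one pair and obtain $F$. A clique of $H$ that contains $S$ consists of $S$ and a clique of $G_S$. By \lrf{graphs}, the number of $k$-cliques is $O(\sum_Sn_S^{\gamma})$ with $\gamma=\gamma_b(r)$. The same bound with $\gamma=(b+1)/2$ holds for the total number of cliques. In each case $0<\gamma\le b$.

Fix a $j$-set $J$ and a $b$-set $Y$. The pairs $\{x,x'\}$ such that $J\cup\{x,x',y\}$ is an edge for all $y\in Y$ form a graph with no $K_{2,t}$. So there are $O(m^{3/2})$ of them. Summing over $J$ and $Y$ gives $\sum_S\binom{n_S}b=O(m^{j+b+3/2})$, and hence $\sum_Sn_S^b=O(m^{d-1+b-1/2})$. By H\"older's inequality,
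$$\sum_Sn_S^\gamma\le\bigl(m^{d-1}\bigr)^{1-\gamma/b}\Bigl(\sum_Sn_S^b\Bigr)^{\gamma/b}=O\Bigl(m^{\,d-1+\left(1-\frac1{2b}\right)\gamma}\Bigr),$$
as required.\qed

\section{Constructions from additive polynomials}

The construction in this section places no restriction on $a$.

\begin{thm}\label{lower}
Let $j\ge0$, $a\ge1$, $b\ge2$ and $r\ge1$. Put $d=j+3$, $w=a+b-2$ and $k=d-1+r$. For all sufficiently large $t$, the matrix $F=\1_j\times I_a\times I_b\times I_t$ satisfies
$$\ex(m,K_k^d,F)=\Omega\Bigl(m^{\,d-1+\left(1-\frac1{ab}\right)\gamma_w(r)}\Bigr),\qquad
\Bh(m,F)=\Omega\Bigl(m^{\,d-1+\left(1-\frac1{ab}\right)\frac{a+b-1}2}\Bigr).$$
\end{thm}

The second bound follows from the first with $r=w+1$ and \lrf{translate}. To prove the first, put
$$u=(a-1)(b-1),\qquad N=abw,$$
and note that $u+w=ab-1$. A prime $p$ and distinct labels $z_1,\dots,z_k\in\F_p$ will be fixed in \lrf{labels}. Let $q$ be a large power of $p$, and let $U=\F_q^u$ and $W=\F_q^w$. The vertex set consists of $k$ disjoint copies $V_1,\dots,V_k$ of $\F_q^N$, and the vertices of $V_i$ have label $z_i$.

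We will choose an $\F_p$-linear map $\psi_v:U\to W$ for each vertex $v$. We will also choose two antisymmetric functions on rainbow pairs, $f$ with values in $U$ and $g$ with values in $W$. The edges of our $d$-graph $H$ are the rainbow $d$-sets $e$ with
\begin{equation}\label{edge}
\partial_eg=\psi[e]\bigl(\partial_ef\bigr).
\end{equation}
Here $\psi[e]$ is the divided difference of the maps $\psi_v$, so it is again a map from $U$ to $W$.

Each edge imposes $w$ equations. We show that these equations are strongly dependent on a clique (\lrf{clique}), yet behave independently on a copy of $F$ (\lrf{apex}). For example, let $d=3$, $k=4$ and $a=b=2$. A vertex has 8 coordinates and a triple imposes 2 equations, but 7 equations suffice to make all four triples of a 4-set into edges. This gives $q^{32-7}$ tetrahedra on $4q^8$ vertices.

\begin{lemma}\label{clique}
Fix the maps $\psi_v$ and a rainbow $k$-set $S$. If the values of $f$ and $g$ on the pairs of $S$ are independent and uniform, then $S$ is a clique with probability at least $q^{-u\binom r2-w\binom{r+1}2}$.
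\end{lemma}

\proof For $n\le k$, let $R_n(U)$ be the space of $U$-valued functions on pairs of $S$ that have the form \rf{flex} with every $h_v$ of degree less than $n$. Choose the polynomials $h_v$ one at a time. When choosing the $i$th, we can prescribe the values on the pairs joining its vertex to $\min\{i-1,n\}$ of the earlier vertices. Since $\sum_{i=1}^k\min\{i-1,n\}=\binom k2-\binom{k-n}2$, the space $R_n(U)$ has index at most $|U|^{\binom{k-n}2}$ in the group of all antisymmetric functions. The same holds with $W$ in place of $U$.

Thus $f\in R_{d-1}(U)$ with probability at least $q^{-u\binom r2}$. Fix such an $f$ and polynomials $h_v$ that represent it. Let $c_v$ be the coefficient of $T^{d-2}$ in $h_v$. By \lrf{identity}, $\partial_ef=c[e]$ for every $d$-set $e\subseteq S$. Define an antisymmetric function on the pairs of $S$ by
$$g^*(v,v')=(\psi_v-\psi_{v'})\left(\frac{c_v-c_{v'}}{z_v-z_{v'}}\right).$$
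We claim that $g=g^*$ satisfies \rf{edge} for every $d$-set $e\subseteq S$.

Given $e$, let $P$ be the polynomial of degree at most $d-1$ with $P(z_v)=c_v$ for $v\in e$. Its coefficient of $T^{d-1}$ is $c[e]$. The quotient $(P(T)-P(z_v))/(T-z_v)$ has degree at most $d-2$, and its coefficient of $T^{d-2}$ is $c[e]$. Apply $\psi_v$ to each coefficient of this quotient and call the result $h^*_v$. The labels lie in $\F_p$ and $\psi_v$ is $\F_p$-linear, so $g^*(v,v')=h_v^*(z_{v'})-h_{v'}^*(z_v)$ on $e$. Now \lrf{identity} gives
$$\partial_eg^*=\sum_{v\in e}\frac{\psi_v(c[e])}{\pi_e(v)}=\psi[e]\bigl(\partial_ef\bigr),$$
which proves the claim.

By \lrf{identity} again, every $\partial_e$ vanishes on $R_{d-2}(W)$. Hence $S$ is a clique whenever $g\in g^*+R_{d-2}(W)$. This has probability at least $q^{-w\binom{r+1}2}$.\qed

We turn to excluding $F$. Let $X$ and $Y$ be disjoint sets of sizes $a$ and $b$. A labelling of $X\cup Y$ by $z_1,\dots,z_k$ is \emph{admissible} if no label occurs in both $X$ and $Y$. Given a tuple $\phi=(\phi_x)_{x\in X\cup Y}$ of additive maps $U\to W$, define $\Phi_\phi:(U\times W)^{X\cup Y}\to W^{X\times Y}$ by
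\begin{equation}\label{Phi}
\Phi_\phi(\xi,\eta)_{xy}=\eta_x-\eta_y-\frac{(\phi_x-\phi_y)(\xi_x-\xi_y)}{z_x-z_y}.
\end{equation}
This map will describe the $ab$ edge conditions on a vertex in the large part of $F$, and we want it to be onto. We use the same formula over other fields.

\begin{lemma}\label{labels}
There are a prime $p$, distinct $z_1,\dots,z_k\in\F_p$ and a tuple $\phi^0$ of $w\times u$ matrices over $\F_p$ such that the linear map $\Phi_{\phi^0}$ is surjective for every admissible labelling.
\end{lemma}

\proof First work over $\mathbb Q$. Write $X=\{x_0,\dots,x_{a-1}\}$ and $Y=\{y_0,\dots,y_{b-1}\}$. Regard $\mathbb Q^u$ as the space of $(a-1)\times(b-1)$ matrices and $\mathbb Q^w$ as $\mathbb Q^{b-1}\oplus\mathbb Q^{a-1}$. Let $\phi^0_{x_0}=\phi^0_{y_0}=0$, and for $i,l\ge1$ let
$$\phi^0_{x_i}(\xi)=(\hbox{row $i$ of }\xi,\ 0),\qquad \phi^0_{y_l}(\xi)=(0,\ \hbox{column $l$ of }\xi).$$
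Suppose that all of $X$ has label 1 and all of $Y$ has label 0. The arrays $(\eta_x-\eta_y)$ are exactly the arrays $E$ whose second differences
$$E_{x_iy_l}-E_{x_iy_0}-E_{x_0y_l}+E_{x_0y_0}\qquad(i,l\ge1)$$
all vanish. If $\xi_{x_0}=\xi_{y_0}=0$, then the second differences of \rf{Phi} are
$$\phi^0_{x_i}(\xi_{y_l})+\phi^0_{y_l}(\xi_{x_i})=(\hbox{row $i$ of }\xi_{y_l},\ \hbox{column $l$ of }\xi_{x_i}).$$
These can be prescribed freely, so $\Phi_{\phi^0}$ is surjective in this case.

Now treat $z_1,\dots,z_k$ as indeterminates. Every admissible labelling can be specialized to the case above without making a denominator zero. So for each admissible labelling, some $N\times N$ minor of $\Phi_{\phi^0}$ is a nonzero rational function. There are finitely many labellings. Choose distinct integers $z_1,\dots,z_k$ at which all these minors are nonzero. Then choose a prime $p$ that divides none of the numerators of their values and none of the differences $z_i-z_{i'}$.\qed

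We will need surjectivity for every choice of vertices, and ordinary matrices cannot provide this, since many pairs of vertices would have matrices that differ in a degenerate way. We use additive polynomials instead. There are very many of them of bounded degree, and each nonzero one has a bounded kernel. The same fact underlies the rank-metric codes of Delsarte \cite{Del} and Gabidulin \cite{Gab}.

Let $\K=\overline{\F}_p$. A \emph{map of order $L$} is a map $\K^u\to\K^w$ of the form
$$\xi\mapsto\sum_{l=0}^LM_l\,\xi^{(p^l)},$$
where the $M_l$ are $w\times u$ matrices and $\xi^{(p^l)}$ is the coordinatewise power. It is \emph{over $\F_q$} if the $M_l$ have entries in $\F_q$. In that case it restricts to an $\F_p$-linear map $U\to W$.

\begin{lemma}\label{onto}
Fix $L$ and an admissible labelling. Let $\phi_x$ $(x\in X\cup Y)$ be independent, uniformly random maps of order $L$ over $\F_q$. Then $\Phi_\phi$ is surjective over $\K$ with probability $1-O(q^{-L-1})$.
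\end{lemma}

\proof If $u=0$ this is \lrf{labels}, so assume $u>0$. Then $\phi^0\ne0$. Let $\mathcal A$ be the vector space over $\K$ of all tuples of maps of order $L$, with the matrix entries as coordinates. Let $\Sigma\subseteq\mathcal A$ be the set of $\phi$ for which $\Phi_\phi$ is not surjective. It does not depend on $q$.

The map $\Phi_\phi$ is a homomorphism of algebraic groups into $\K^N$. So its image is closed, and it is surjective if and only if its kernel has codimension $N$. The kernel is a group, so its dimension equals its local dimension at 0. Apply the upper semicontinuity of local fibre dimension to the projection from $\{(\phi,\xi,\eta):\Phi_\phi(\xi,\eta)=0\}$ to $\mathcal A$, at the points $(\phi,0,0)$. This shows that $\Sigma$ is Zariski closed.

For $\lambda\in\K\setminus\{0\}$ we have $\Phi_{\lambda\phi}(\xi,\lambda\eta)=\lambda\Phi_\phi(\xi,\eta)$. Hence $\Sigma$ is a cone, and each of its irreducible components contains 0.

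Let $\theta(T)=\sum_{l=0}^L\theta_lT^{p^l}$ act coordinatewise on vectors. Since $\phi^0$ has entries in $\F_p$, the composition $\theta\circ\phi^0_x$ is the map of order $L$ with matrices $\theta_l\phi^0_x$. The tuples $\theta\circ\phi^0$ therefore form a subspace $\mathcal B\subseteq\mathcal A$ of dimension $L+1$. The labels lie in $\F_p$, so
$$\Phi_{\theta\circ\phi^0}\bigl(\xi,\theta(\eta)\bigr)=\theta\bigl(\Phi_{\phi^0}(\xi,\eta)\bigr).$$
A nonzero $\theta$ maps $\K$ onto $\K$. By \lrf{labels} we conclude that $\Sigma\cap\mathcal B\subseteq\{0\}$.

A component of $\Sigma$ of codimension at most $L$ would meet $\mathcal B$ in a set of positive dimension, since both contain 0. So $\Sigma$ has codimension at least $L+1$, and \lrf{points}(i) completes the proof.\qed

We can now make our choices. Put
$$n=j+a+b+1,\qquad L=Nn,\qquad M=N(n+k),\qquad D=n(n+M).$$
A \emph{base} $B=(J,X,Y,i)$ consists of disjoint vertex sets $J,X,Y$ of sizes $j,a,b$ and an index $i$, subject to two conditions. Each set $J\cup\{x,y\}$ with $x\in X$ and $y\in Y$ is rainbow, and $J\cup X\cup Y$ is disjoint from $V_i$. There are $O(q^{N(n-1)})$ bases. A base and a vertex $v\in V_i$ determine a tuple of maps
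\begin{equation}\label{phi}
\phi_x=\psi[J\cup\{v,x\}]\qquad(x\in X\cup Y).
\end{equation}

Let each $\psi_v$ be a map of order $L$ over $\F_q$. On each class $V_i$, take its matrix entries to be independent random polynomials of degree $D$ in $v$. In \rf{phi}, $\phi_x$ is a nonzero multiple of $\psi_x$ plus a combination of the maps at $J\cup\{v\}$. By \lrf{interp}, the $\phi_x$ are therefore independent and uniform. By \lrf{onto}, the probability that $\Phi_\phi$ fails to be surjective for some $B$ and $v$ is $O(q^{Nn-L-1})=O(1/q)$. For large $q$ we may thus fix $\psi$ so that all these maps are surjective over $\K$.

For $i<i'$, let the coordinates of $f$ and $g$ on $V_i\times V_{i'}$ be independent random polynomials of degree $D$ in $2N$ variables. Extend $f$ and $g$ by antisymmetry. For a base $B=(J,X,Y,i)$ let
$$Z_B=\{v\in V_i\,:\,J\cup\{x,y,v\}\hbox{ is an edge for all }x\in X,\ y\in Y\}.$$

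\begin{lemma}\label{apex}
For every base $B$, the expectation of $|Z_B|^M$ is $O(1)$.
\end{lemma}

\proof Fix $\ell\le M$ distinct vertices of $V_i$. We show that they all lie in $Z_B$ with probability $O(q^{-N\ell})$. The lemma then follows by summing over $M$-tuples from $V_i$, since $O(q^{N\ell})$ tuples have exactly $\ell$ distinct entries.

By \lrf{interp}, the values of $f$ and $g$ on all the pairs involved are independent and uniform. Condition on all of them except the values $f(x,v)$ and $g(x,v)$, where $x\in X\cup Y$ and $v$ is one of the $\ell$ vertices. The $\ell$ events $v\in Z_B$ are now independent, so it suffices to bound the probability of one of them by $O(q^{-N})$.

Fix $v$. For $x\in X\cup Y$ put
$$\rho_x=\prod_{v'\in J}(z_x-z_{v'}),\qquad \xi_x=\frac{f(x,v)}{\rho_x},\qquad \eta_x=\frac{g(x,v)}{\rho_x}.$$
Then $(\xi,\eta)$ is uniform in $(U\times W)^{X\cup Y}$. Let $x\in X$, $y\in Y$ and $e=J\cup\{x,y,v\}$. We have $\pi_e(x)=\rho_x(z_x-z_y)(z_x-z_v)$, and likewise for $y$. So the pairs $\{x,v\}$ and $\{y,v\}$ together contribute
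$$-\frac{\xi_x-\xi_y}{(z_x-z_y)\pi_e(v)}\ \hbox{ to }\partial_ef\qquad\hbox{and}\qquad-\frac{\eta_x-\eta_y}{(z_x-z_y)\pi_e(v)}\ \hbox{ to }\partial_eg.$$
The other contributions are fixed. By \rf{recur} and \rf{phi}, $\psi[e]=(\phi_x-\phi_y)/(z_x-z_y)$. Multiply \rf{edge} by $-(z_x-z_y)\pi_e(v)$, which is a nonzero element of $\F_p$. We find that $v\in Z_B$ if and only if $\Phi_\phi(\xi,\eta)$ equals a certain fixed array.

Since $\Phi_\phi$ is surjective over $\K$, each of its fibres is a coset of a kernel of codimension $N$. The fibres are defined by polynomials of degree at most $p^L$. By \lrf{points}(i) the probability is $O(q^{-N})$.\qed

\noindent{\bf Proof of \trf{lower}: }We finish with Bukh's argument \cite{Bukh}. The set $Z_B$ is the zero set in $\F_q^N$ of $N$ polynomials over $\F_q$ of degree at most $D+Dp^L$. This degree does not depend on $q$. By \lrf{points}(ii) there is a constant $C$ such that $|Z_B|\le C$ or $|Z_B|\ge q/2$. By \lrf{apex} and Markov's inequality, the second alternative has probability $O(q^{-M})$.

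Call $H$ \emph{bad} if $|Z_B|>C$ for some base $B$. Then $H$ is bad with probability $O(q^{N(n-1)-M})=O(q^{-Nk-N})$. There are never more than $q^{Nk}$ cliques of size $k$, so the bad outcomes contribute $o(1)$ to their expected number. By Lemmas~\ref{interp} and~\ref{clique}, that expected number is at least $q^{\kappa}$, where
\begin{align*}
\kappa&=Nk-u\binom r2-w\binom{r+1}2=N(d-1+r)-wr-(ab-1)\binom r2\\
&=N\left(d-1+\Bigl(1-\frac1{ab}\Bigr)\gamma_w(r)\right).
\end{align*}
We may assume $\kappa>0$, since otherwise a single clique proves the theorem. So for large $q$ some $H$ is not bad and has at least $q^\kappa/2$ cliques of size $k$.

Let $t>kC$ and suppose this $H$ contains $F$. Let $J$ be the union of the $j$ parts of size 1, and let $X$ and $Y$ be the parts of sizes $a$ and $b$. More than $C$ vertices of the last part lie in one class $V_i$. Edges are rainbow, so $B=(J,X,Y,i)$ is a base with $|Z_B|>C$, a contradiction.

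Finally, given $m$, let $q$ be the largest power of $p$ with $kq^N\le m$ and add isolated vertices. Since $p$ is fixed, $q^N=\Omega(m)$.\qed

\section{The Berge hypergraph $I_2\times I_2\times I_2$}

The method above needs $t$ to be large. For $t=2$ we give an explicit construction. It has $\Theta(m^{8/3})$ triples, as do the octahedron-free 3-graphs of Katz, Krop and Maggioni \cite{KKM} and of Conlon, Pohoata and Zakharov \cite{CPZ}. It has many tetrahedra because three of the four triple equations on a 4-set imply the fourth. As in Brown's graph \cite{Brown}, a quadratic nonresidue excludes the forbidden subgraph.

\begin{thm}\label{octa}
There are 3-graphs on $m$ vertices with no octahedron and with $(\frac1{256}-o(1))m^3$ cliques of size 4. Hence $\Bh(m,I_2\times I_2\times I_2)$ is $\Omega(m^3)$ and $O(m^{25/8})$.
\end{thm}

Let $q$ be a large prime and let $\nu\in\F_q$ be a nonsquare. The equation $c^2-y^2=\nu$ has $q-1$ solutions, all with $y\ne0$. So $c^2-\nu$ is a nonzero square for $(q-1)/2$ values of $c$ and a nonsquare for the others. Partition $\F_q$ into sets $S_1,S_2,S_3,S_4$ of size $q/4+O(1)$, each closed under negation, so that
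\begin{equation}\label{chars}
c^2-\nu\hbox{ is a square for }c\in S_1\cup S_2\hbox{ and a nonsquare for }c\in S_3\cup S_4.
\end{equation}
Let $V_i=\F_q^2\times S_i$ and write a vertex as $v=(P_v,c_v)$. We call $c_v$ its \emph{height}. There are $q^3$ vertices, and vertices $v,v'$ in different classes have $c_v\ne\pm c_{v'}$.

For $v\in V_i$ and $v'\in V_{i'}$ with $i<i'$, put $\mu(v,v')=c_vc_{v'}-\nu$ and $\mu(v',v)=-\mu(v,v')$. For vertices $x,y,v$ in three different classes, define
\begin{align*}
\alpha(x,y,v)&=\det(P_x,P_y)+\det(P_y,P_v)+\det(P_v,P_x),\\
\beta(x,y,v)&=\mu(x,y)+\mu(y,v)+\mu(v,x).
\end{align*}
Both functions are alternating. The first vanishes exactly when $P_x,P_y,P_v$ are collinear. Let $H$ be the 3-graph whose edges are the triples from three different classes with
$$\alpha(x,y,v)=\beta(x,y,v)\ne0.$$

Fix $i<i'$. For $x\in V_i$, $y\in V_{i'}$ and $v$ in a third class $V_l$ we have
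\begin{equation}\label{bilinear}
\beta(x,y,v)=(c_x,1)\,B_v\,(c_y,1)^{T},
\end{equation}
where $B_v$ is
$$\begin{bmatrix}1&c_v\\-c_v&-\nu\end{bmatrix}\hbox{ if }l<i,\qquad
\begin{bmatrix}1&-c_v\\-c_v&\nu\end{bmatrix}\hbox{ if }i<l<i',\qquad
\begin{bmatrix}1&-c_v\\c_v&-\nu\end{bmatrix}\hbox{ if }l>i'.$$

\begin{lemma}\label{pencil}
Let $v_0,v_1\notin V_i\cup V_{i'}$ have different heights. Then $\lambda_0B_{v_0}+\lambda_1B_{v_1}$ is invertible for every nonzero $(\lambda_0,\lambda_1)\in\F_q^2$.
\end{lemma}

\proof Write $c_0,c_1$ for the two heights. Call a vertex of $V_l$ \emph{inner} if $i<l<i'$ and \emph{outer} otherwise. If $v_0,v_1$ are both inner or both outer, the determinant has the form
$$\pm\Bigl((\lambda_0c_0\pm\lambda_1c_1)^2-\nu(\lambda_0+\lambda_1)^2\Bigr),$$
where the second sign is $+$ if $v_0,v_1$ are in the same class. Since $\nu$ is a nonsquare, this vanishes only if $\lambda_1=-\lambda_0$ and $c_0=\pm c_1$, with that same sign. In one class this contradicts $c_0\ne c_1$. In different classes it contradicts $c_0\ne\pm c_1$.

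If $v_0$ is outer and $v_1$ is inner, the determinant is
$$\lambda_0^2(c_0^2-\nu)-\lambda_1^2(c_1^2-\nu).$$
Here $\{i,i'\}$ must be $\{1,3\}$ or $\{2,4\}$. So $v_0$ and $v_1$ lie in $V_2$ and $V_4$, or in $V_1$ and $V_3$, in some order. By \rf{chars}, exactly one of $c_0^2-\nu$ and $c_1^2-\nu$ is a square, and the determinant is nonzero.\qed

\begin{lemma}\label{free}
The 3-graph $H$ has no octahedron.
\end{lemma}

\proof Suppose $\{x_0,x_1\}$, $\{y_0,y_1\}$, $\{v_0,v_1\}$ are the parts of an octahedron. No class $V_i$ meets two parts. As there are four classes, at least two of the parts each lie within a single class. Note also that two vertices of equal height are in the same class.

\medskip
\noindent{\bf Case 1: In each part the two heights differ.}

Name the parts so that $x_0,x_1\in V_i$ and $y_0,y_1\in V_{i'}$ with $i<i'$. For $h=0,1$ let $A_h$ be the $2\times2$ matrix with entries $\alpha(x_k,y_l,v_h)$, $k,l\in\{0,1\}$. By \rf{bilinear}, $A_h=QB_{v_h}R^T$, where $Q$ has rows $(c_{x_k},1)$ and $R$ has rows $(c_{y_l},1)$. Both $Q$ and $R$ are invertible. By \lrf{pencil}, every nontrivial combination of $A_0$ and $A_1$ is invertible.

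Put $\hat v=(P_v,1)\in\F_q^3$, so that $\alpha(x,y,v)=\det(\hat x,\hat y,\hat v)$. Four vectors in $\F_q^3$ are dependent, so there is a nontrivial relation
$$\sigma_0\hat x_0+\sigma_1\hat x_1=\lambda_0\hat v_0+\lambda_1\hat v_1.$$
If $\lambda_0=\lambda_1=0$, then the rows of $A_0$ are dependent. If $\sigma_0=\sigma_1=0$, then $\lambda_0A_0+\lambda_1A_1=0$. Otherwise $(\sigma_0,\sigma_1)$ is a nonzero left null vector of the nontrivial combination $\lambda_0A_0+\lambda_1A_1$. Each outcome is a contradiction.

\medskip
\noindent{\bf Case 2: In some part the two heights are equal.}

Name the parts so that $c_{x_0}=c_{x_1}$ and $y_0,y_1$ lie in one class. Then $P_{x_0}\ne P_{x_1}$. For $y\in\{y_0,y_1\}$ and $v\in\{v_0,v_1\}$ we have
$$\det(P_{x_0}-P_{x_1},P_y-P_v)=\alpha(x_0,y,v)-\alpha(x_1,y,v)=\beta(x_0,y,v)-\beta(x_1,y,v)=0.$$
So the points $P_{y_0},P_{y_1},P_{v_0},P_{v_1}$ lie on one line $\Lambda$.

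Sum the four equations $\alpha(x_0,y_l,v_h)=\beta(x_0,y_l,v_h)$ with signs $(-1)^{l+h}$. The left side is $\det(P_{y_0}-P_{y_1},P_{v_0}-P_{v_1})=0$. The right side is $\pm(c_{y_0}-c_{y_1})(c_{v_0}\pm c_{v_1})$, where the second sign is $-$ if $v_0,v_1$ are in the same class. If they are in different classes, the last factor is nonzero. Hence $c_{y_0}=c_{y_1}$ or $c_{v_0}=c_{v_1}$.

Both of these parts have their points on $\Lambda$, so after exchanging their names if necessary we may assume $c_{y_0}=c_{y_1}$. Then $P_{y_0}\ne P_{y_1}$, and the calculation above gives $\det(P_{y_0}-P_{y_1},P_{x_0}-P_{v_0})=0$. Thus $P_{x_0}\in\Lambda$. But now $\alpha(x_0,y_0,v_0)=0$, so $\{x_0,y_0,v_0\}$ is not an edge, a contradiction.\qed

\noindent{\bf Proof of \trf{octa}: }We count the cliques $\{v_1,v_2,v_3,v_4\}$ of $H$, where $v_i\in V_i$. Write $\alpha_{123}$ for $\alpha(v_1,v_2,v_3)$, and so on. Each of the four values of $\beta$ is a nonzero quadratic polynomial in the heights. So there are $(q/4)^4+O(q^3)$ choices of heights for which none of them vanishes.

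For each such choice, there are $q^2(q^2-1)q$ triples $P_{v_1},P_{v_2},P_{v_3}$ with $\alpha_{123}=\beta_{123}$. These three points are not collinear, so exactly one $P_{v_4}$ satisfies $\alpha_{124}=\beta_{124}$ and $\alpha_{134}=\beta_{134}$. From the definitions,
$$\alpha_{234}=\alpha_{123}-\alpha_{124}+\alpha_{134}=\beta_{123}-\beta_{124}+\beta_{134}=\beta_{234},$$
so the fourth triple is also an edge. Hence $H$ has $(\frac1{256}+o(1))q^9$ cliques of size 4 on $q^3$ vertices, and by \lrf{free} it has no octahedron.

Given $m$, take the largest prime $q\le m^{1/3}$, which is $(1-o(1))m^{1/3}$, and add isolated vertices. The bounds on $\Bh$ follow from \lrf{translate} and \trf{main}.\qed

\section{Problems}

The constant $t_0$ in \trf{main} comes from \lrf{points}, and we have not tried to estimate it. The smallest case asks whether the upper bound of \trf{octa} is attained.

\begin{problem}
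Is $\Bh(m,I_2\times I_2\times I_2)=\Theta(m^{25/8})$? Is it at least $m^{3+\epsilon}$ for some $\epsilon>0$ and all large $m$?
\end{problem}

For $a,b\ge3$ we have the lower bound of \trf{lower} but no matching upper bound. The proof of \trf{main} uses the fact that the first $j+1$ parts of $F$ have at most $d-1$ vertices in all. The first open case is $I_3\times I_3\times I_t$, where \trf{lower} gives $\Omega(m^{38/9})$.

\begin{problem}
Let $a,b\ge3$ and let $t$ be large. Is $\Bh(m,I_a\times I_b\times I_t)$ of order $m^{2+(1-\frac1{ab})\frac{a+b-1}2}$?
\end{problem}

\end{document}
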